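\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\con}{con}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}

\title[The classification of linearity formulas]{The classification of linearity formulas\\ for fixed point invariants}
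\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ponto and Shulman express the Lefschetz number and the Reidemeister trace of an absolute homotopy colimit as sums over the conjugacy classes of endomorphisms in the indexing category.
For every small category we determine exactly which sums occur: they are the finite integer combinations of idempotents.
When idempotents split, both invariants are therefore linear combinations of the same invariants of the pieces, with no twisted terms.
The main step extends the Bass trace conjecture, recently proved for groups, to all monoids and small categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fixed point invariants are often computed by cutting a space into pieces.
If a self-map $f$ of a finite complex $Y$ preserves a subcomplex $X$, then the \emph{Lefschetz number} and the \emph{Reidemeister trace} satisfy
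\begin{equation}\label{eq:add}
 L(f/X)=L(f)-L(f|_X),\qquad R_{Y|X}(f)=R(f)-i_*R(f|_X),
\end{equation}
where $i$ is the inclusion and $R_{Y|X}$ is the relative Reidemeister trace.
The second identity is due to Ponto and Shulman \cite[Theorem~1.1]{PSa} and refines a theorem of Ferrario \cite{Fer}.

Ponto and Shulman obtain \eqref{eq:add} from a \emph{linearity formula} for diagrams of any shape.
Let $A$ be a small category and let $\Phi$ be an \emph{absolute weight} on $A$ (see \S\ref{sec:weights}).
For an endomorphism $f$ of an $A$-shaped diagram $M$ of dualizable objects, they prove
\begin{equation}\label{eq:lin}
 \tr(\colim^\Phi f)=\sum_{[\alpha\colon a\to a]}\phi_{[\alpha]}\,\tr(f_a\circ M_\alpha).
\end{equation}
The sum runs over the conjugacy classes of endomorphisms in $A$, and the integers $\phi_{[\alpha]}$ form the \emph{coefficient vector} of $\Phi$.

There is an important difference between these two formulas.
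In \eqref{eq:add} we only need the invariants of the given maps, while \eqref{eq:lin} asks for the invariants of their twists by arbitrary endomorphisms in $A$.
The coefficients have been computed for homotopy finite categories \cite{PSb} and, rationally, for finite categories whose endomorphisms are invertible \cite{Gal,PSb}.
There is also a version of \eqref{eq:lin} for diagrams indexed by spaces \cite{CCRY}.
None of these results says which twists are needed in general.
Our main theorem answers this question, with no hypothesis on the shape.

\begin{thm}\label{thm:main}
Let $A$ be any small category.
A finite integer combination of conjugacy classes of $A$ is the coefficient vector of an absolute weight if and only if it is a combination of classes of idempotents.
\end{thm}

An idempotent that splits is conjugate to an identity map.
Thus, once idempotents split, every linearity formula has the form of \eqref{eq:add}.

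\begin{thm}\label{thm:untwisted}
Suppose idempotents split in $A$, and let $\Phi$ be an absolute weight on $A$.
There are integers $\phi_a$, indexed by the isomorphism classes of objects and almost all zero, with the following properties.
\begin{enumerate}
\item For every endomorphism $f$ of an $A$-shaped diagram of dualizable based spaces or spectra,
\[ L(\colim^\Phi f)=\sum_a\phi_a\,L(f_a). \]
\item Let $f$ be an endomorphism of an $A$-shaped diagram $X$ of spaces with the homotopy types of compact ENRs.
Let $i_a\colon X_a\to Y$ be a cocone, and let $\bar f\colon Y\to Y$ satisfy $\bar f i_a=i_af_a$.
Then the $\Phi$-weighted Reidemeister trace is
\[ R^\Phi(f)=\sum_a\phi_a\,(i_a)_*R(f_a). \]
If $\Phi$ is constant at $S^0$ and the cocone exhibits $Y$ as the homotopy colimit of $X$, the left side is $R(\bar f)$.
\end{enumerate}
\end{thm}

The invariant $R^\Phi(f)$ is defined in \S\ref{sec:fixed}, where we also treat idempotents that do not split.
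For the weight that computes mapping cones it is the relative Reidemeister trace.

A coefficient vector is a difference of Hattori--Stallings ranks of idempotent matrices.
When $A$ is a group, Theorem~\ref{thm:main} is therefore the integral trace conjecture of Bass \cite{Bas}; see \cite{BCM} for the relation between that conjecture and fixed point theory, which goes back to Geoghegan.
A recent preprint of OpenAI \cite{OAIa} proves that ranks over a complex group ring vanish at elements of infinite order, and deduces the integral conjecture using work of Linnell \cite{Lin}.
A second preprint \cite{OAIb} treats $\ell^1$-algebras of groups.
These are the closest earlier results we know.
We extend the first of them from groups to categories, in a form that is uniform in the coefficient ring.
Call an endomorphism \emph{aperiodic} if its powers are all distinct.

\begin{thm}\label{thm:rank}
For each $s\ge1$ there is an integer $N(s)\ge1$ with the following property.
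Let $A$ be a small category, $k$ a ring, and $E$ an idempotent matrix over $kA$ whose entries involve at most $s$ morphisms of $A$.
Then $N(s)$ annihilates the coefficient of the Hattori--Stallings rank of $E$ at every aperiodic conjugacy class.
\end{thm}

The overall strategy for Theorem~\ref{thm:rank} comes from \cite{OAIa}.
One detects a coefficient of the rank on long cyclic words, plays the exponential number of words against the factorially small volume of a simplex, and averages over an invariant probability space.
The use of curvature and transgression forms follows \cite[\S3]{OAIb}.

Both preprints work with a word metric on a group, and this is what a category lacks.
Inverting all morphisms does not help, since it may identify an aperiodic class with the class of an identity.
We instead invert a single endomorphism, and obtain a directed graph with a free group action.
Because composition need not be cancellative, we have no uniform bound on its in-degrees, so the sparse-chain theorem of \cite{OAIa} does not apply.
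The key observation is that a stationary measure gives edge lengths for which balls grow at a fixed exponential rate, while closed directed paths have bounded \emph{average} edge length.
We then prove a vanishing statement that needs only this average bound, using random Voronoi cells and the Lov\'asz local lemma in place of the separating filtrations of \cite{OAIa}.
No theorem from \cite{OAIa,OAIb} is assumed.

Part~\ref{part:top} derives the topological results from Theorem~\ref{thm:rank}.
We recall the linearity formula in \S\ref{sec:weights}, compare coefficient vectors with ranks in \S\ref{sec:ranks}, classify them in \S\ref{sec:classify}, and return to fixed point invariants in \S\ref{sec:fixed}.
Part~\ref{part:alg} proves Theorem~\ref{thm:rank}.
The group action is constructed in \S\ref{sec:frames}, the metric in \S\ref{sec:metric}, and the random cells in \S\ref{sec:random}.
They are combined in \S\ref{sec:cochain}.

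\part{Linearity formulas in topology}\label{part:top}

In this part we take Theorem~\ref{thm:rank} for granted.
Nothing else from Part~\ref{part:alg} is used.

\section{Weights and coefficient vectors}\label{sec:weights}

Let $A$ be a small category.
We write $A(a,b)$ for its hom-sets and $\alpha\beta$ for $\alpha\circ\beta$.
\textbf{Conjugacy} is the equivalence relation on endomorphisms generated by $\alpha\beta\sim\beta\alpha$, and $\con(A)$ is the set of conjugacy classes.
An endomorphism is \textbf{periodic} if two of its powers agree, and \textbf{aperiodic} otherwise.
The identity $(\beta\alpha)^{n+1}=\beta(\alpha\beta)^n\alpha$ shows that periodicity depends only on the conjugacy class.
It also shows that the operations
\[ \psi^n[\alpha]=[\alpha^n]\qquad(n\ge1) \]
are well defined.
We extend them linearly to the free abelian group $\bbZ[\con(A)]$.

A \textbf{weight} is a diagram $\Phi$ of spectra of shape $A\op$.
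Diagrams of based spaces are included by taking suspension spectra.
The \textbf{weighted homotopy colimit} $\colim^\Phi M$ of an $A$-shaped diagram $M$ is the homotopy coend $\Phi\wedge_AM$.
Following \cite{PSa,PSb}, we call $\Phi$ \textbf{absolute} if it is right dualizable as a profunctor from the terminal category to $A$.
The bicategorical trace of $\id_\Phi$ then lies in the zeroth stable homotopy group of the cyclic nerve of $A$ with a disjoint basepoint.
This group is $\bbZ[\con(A)]$, and
\[ \tr(\id_\Phi)=\sum\phi_{[\alpha]}[\alpha] \]
is the \textbf{coefficient vector} of $\Phi$.
The same definitions apply to weights valued in chain complexes over a commutative ring $k$, and give a coefficient vector in $k[\con(A)]$.

We use the linearity formula in the following form, where $\odot$ is composition in the bicategory of parametrized spectra.

\begin{thm}[{\cite[\S\S3 and 5]{PSa}}]\label{thm:PS}
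Let $\Phi$ be absolute, let $M$ be an $A$-shaped diagram of right dualizable spectra over $\star\times Y$, and let $Q$ be a spectrum over $Y\times Y$.
Then $\colim^\Phi M$ is right dualizable, and \eqref{eq:lin} holds for every map of diagrams $f\colon M\to M\odot Q$.
\end{thm}

When $Y$ is a point and $Q$ is the sphere spectrum, the traces in this theorem are Lefschetz numbers.

\section{The coefficient vector as a rank}\label{sec:ranks}

Let $k$ be a ring and $a_1,\dots,a_q$ a list of objects of $A$.
A \textbf{matrix over $kA$} is an array $E$ whose $(i,j)$ entry is a finite $k$-linear combination of morphisms $a_j\to a_i$.
Collecting the coefficients of each morphism, we write
\[ E=\sum_\alpha E_\alpha\,\alpha,\qquad E_\alpha\in M_q(k). \]
The matrix is idempotent exactly when
\begin{equation}\label{eq:idem}
 \sum_{\alpha\beta=\gamma}E_\alpha E_\beta=E_\gamma\qquad\text{for every morphism }\gamma.
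\end{equation}
Let $\Tr\colon M_q(k)\to k/[k,k]$ be the matrix trace, where $[k,k]$ is the additive subgroup generated by commutators.
The \textbf{Hattori--Stallings rank} of an idempotent matrix is
\[ \rk E=\sum_{[g]\in\con(A)}(\rk_gE)\,[g],\qquad\text{where}\qquad \rk_gE=\sum_{\gamma\in[g]}\Tr E_\gamma. \]

The next lemma is the familiar comparison of traces with ranks, stated for categories.

\begin{lem}\label{lem:compare}\leavevmode
\begin{enumerate}
\item For commutative $k$, the coefficient vectors of absolute weights in chain complexes over $k$ are exactly the differences $\rk E-\rk E'$, with $E$ and $E'$ idempotent matrices over $kA$.
\item If $\Phi$ is an absolute weight in spectra, then its integral chains form an absolute weight with the same coefficient vector.
\end{enumerate}
\end{lem}

\begin{proof}
The representable weight $k[A(-,a)]$ has right dual $k[A(a,-)]$.
The coevaluation picks out $\id_a$ and the evaluation is composition, so the endomorphism induced by $\alpha\colon a\to a$ has trace $[\alpha]$.
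A finitely generated projective module $P$ is the image of an idempotent matrix $E$ acting on a finite sum of representables.
It is therefore dualizable, and cyclicity of the trace gives $\tr(\id_P)=\tr(E)=\rk E$.
For a bounded complex of such modules, with matrices $E_j$ in degree $j$, the dual and the duality maps are formed degreewise.
The sign in the symmetry isomorphism makes its coefficient vector $\sum_j(-1)^j\rk E_j$.

Conversely, suppose $\Phi$ has right dual $D\Phi$.
Maps $\Phi\to\Psi$ in the derived category of $A\op$-shaped diagrams are then naturally the elements of $H_0(\Psi\otimes^{\mathbf L}_AD\Phi)$.
This functor of $\Psi$ preserves coproducts, so $\Phi$ is compact.
The compact objects form the thick subcategory generated by the representables \cite[\S5.3]{Kel}, and the homotopy category of bounded complexes of finitely generated projectives is idempotent complete \cite[Theorem~2.8]{BS}.
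Hence $\Phi$ is quasi-isomorphic to such a complex.
This proves (1).

The integral chains functor is $H\bbZ\wedge-$, where $H\bbZ$-modules are identified with chain complexes \cite[Theorem~7.1.2.13]{Lur}.
It is strong symmetric monoidal and preserves homotopy colimits.
It thus preserves composites, units and shadows of profunctors, and consequently dual pairs and traces \cite[\S8]{PSc}.
The induced map between the groups containing the two coefficient vectors is the degree zero Hurewicz map of the cyclic nerve, which is the identity of $\bbZ[\con(A)]$.
This proves (2).
\end{proof}

\section{Classification of coefficient vectors}\label{sec:classify}

Theorem~\ref{thm:rank} excludes the aperiodic classes.
To deal with the periodic ones we use invariance under power operations.
For group rings this idea appears in \cite{BH}, by way of topological Hochschild homology.
We give a direct proof by the classical counting of necklaces.

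\begin{lem}\label{lem:power}
If $E$ is an idempotent matrix over $\bbZ A$, then $\psi^n(\rk E)=\rk E$ for all $n\ge1$.
\end{lem}

\begin{proof}
It is enough to treat a prime $n=p$.
Write $E=\sum_{j\in J}c_jy_j$, where $J$ is finite, $c_j\in\bbZ$, and $y_j$ is a matrix whose only nonzero entry is a single morphism.
For a word $w$ in $J$, let $c_w$ and $y_w$ be the corresponding products.
Let $[y_w]$ be the class of the nonzero diagonal entry of $y_w$ if there is one, and zero otherwise.
Both $c_w$ and $[y_w]$ are unchanged when $w$ is rotated, and $[y_v^p]=\psi^p[y_v]$ for every word $v$.

Fix $l\ge1$.
A word of length $p^l$ either has $p^l$ distinct rotations or is a $p$th power.
Since $E=E^{p^l}$, we get
\begin{equation}\label{eq:necklace}
 \rk E=\sum_{|w|=p^l}c_w[y_w]\equiv\sum_{|v|=p^{l-1}}c_v^p\,\psi^p[y_v]\pmod{p^l}.
\end{equation}
If $v$ has exactly $p^i$ distinct rotations, then $c_v$ is a $p^{l-1-i}$th power, so $c_v^p\equiv c_v\pmod{p^{l-i}}$.
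Summing over each rotation orbit, we may replace $c_v^p$ by $c_v$ in \eqref{eq:necklace}.
The right side becomes $\psi^p(\rk E)$.
As $l$ is arbitrary, the congruence is an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ be the coefficient vector of an absolute weight.
By Lemma~\ref{lem:compare} it is a difference of ranks over $\bbZ A$.
By Theorem~\ref{thm:rank}, the finitely many classes in its support are periodic.
All sufficiently divisible powers of a periodic endomorphism are idempotent, so for a suitable $n$ the vector $\psi^n\phi$ is a combination of classes of idempotents.
By Lemma~\ref{lem:power}, $\phi=\psi^n\phi$.

Conversely, for an idempotent $e\colon a\to a$ put
\[ \Phi_e(b)=\{u\in A(b,a): eu=u\}_+. \]
This is the retract of the absolute weight $A(-,a)_+$ determined by $e$, so it is absolute.
By the proof of Lemma~\ref{lem:compare}, its coefficient vector is $[e]$ and that of $S^1\wedge\Phi_e$ is $-[e]$.
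Finite wedges of these weights realize every integer combination.
\end{proof}

With complex coefficients more weights are absolute, for instance the one giving orbits of a finite group.
The next theorem shows that twists of this kind are the only new ones.

\begin{thm}\label{thm:complex}
The coefficient vectors of absolute weights in chain complexes over $\bbC$ span the subspace of $\bbC[\con(A)]$ generated by the classes $[\gamma]$ with $\gamma^{q+1}=\gamma$ for some $q\ge1$.
\end{thm}

\begin{proof}
If $\gamma^{q+1}=\gamma$, the span of $\gamma,\dots,\gamma^q$ is a quotient of the algebra $\bbC[\bbZ/q]$.
It is therefore spanned by idempotents, and $[\gamma]$ is a linear combination of ranks.

Now let $E$ be an idempotent matrix over $\bbC A$.
By Theorem~\ref{thm:rank}, the support of $\rk E$ has periodic representatives $\beta$.
Choose $n,q\ge1$ with $\beta^{n+q}=\beta^n$ for all of them.
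Consider the subring of $\bbC$ generated by the coefficients of $E$, the inverses of the nonzero $\rk_\beta E$, and $1/n!$.
Its quotient by a maximal ideal is a finite field of characteristic $p>n$.
Over that field the count in \eqref{eq:necklace}, with $l=1$, gives
\[ \rk E=\sum_\beta(\rk_\beta E)^p\,[\beta^p]. \]
Reduction does not change the support of $\rk E$.
Every class in the support thus contains some $\gamma=\beta^p$, and $\gamma^{q+1}=\gamma$.
Lemma~\ref{lem:compare} completes the proof.
\end{proof}

\section{Lefschetz numbers and Reidemeister traces}\label{sec:fixed}

We recall two facts about the Reidemeister trace from \cite[\S\S4 and 6]{PSa}.
Write $S_Z$ for the sphere spectrum over $\star\times Z$, and $Z_h$ for the base change object of a self-map $h$ of $Z$.
First, if $Z$ has the homotopy type of a compact ENR then $S_Z$ is right dualizable.
Whenever $S_Z$ is right dualizable, $R(h)$ is the trace of the induced map $S_Z\to S_Z\odot Z_h$.
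It lies in the group $H_0(\Lambda^hZ)$ of the twisted free loop space.
Second, if $i\colon Z\to Y$ and $\bar f\colon Y\to Y$ satisfy $\bar fi=ih$, then $i_!S_Z$ is also right dualizable and
\begin{equation}\label{eq:push}
 \tr\bigl(i_!S_Z\to i_!S_Z\odot Y_{\bar f}\bigr)=i_*R(h)\in H_0(\Lambda^{\bar f}Y).
\end{equation}

Let $A$ be any small category, and let $X$, $f$, $i_a$ and $\bar f$ be as in Theorem~\ref{thm:untwisted}(2).
Taking fiberwise suspension spectra over $Y$ gives a diagram $M_a=(i_a)_!S_{X_a}$ of right dualizable objects, and $f$ induces a map $M\to M\odot Y_{\bar f}$.
For absolute $\Phi$, we define the \textbf{$\Phi$-weighted Reidemeister trace} $R^\Phi(f)$ to be the trace of the resulting map on $\colim^\Phi M$.

\begin{thm}\label{thm:general}
Let $\Phi$ be an absolute weight on a small category $A$.
There are finitely many idempotents $e_j\colon a_j\to a_j$ and integers $\phi_j$, depending only on $\Phi$, such that
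\[ L(\colim^\Phi f)=\sum_j\phi_j\,L(f_{a_j}M_{e_j}) \]
for every endomorphism $f$ of a diagram $M$ of dualizable spectra, and
\[ R^\Phi(f)=\sum_j\phi_j\,(i_{a_j})_*R(f_{a_j}X_{e_j}) \]
for all $X$, $f$, $i_a$ and $\bar f$ as above.
\end{thm}

\begin{proof}
Write the coefficient vector as $\sum_j\phi_j[e_j]$ using Theorem~\ref{thm:main}, and apply Theorem~\ref{thm:PS}.
For the second formula, note that $h=f_{a_j}X_{e_j}$ satisfies $i_{a_j}h=\bar fi_{a_j}$, so \eqref{eq:push} identifies each term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:untwisted}]
If $e=uv$ with $vu=\id_b$, then $[e]=[\id_b]$.
Isomorphic objects have conjugate identities.
Hence in the preceding proof we may take the $e_j$ to be identities of pairwise nonisomorphic objects, which gives both formulas.

For the last assertion, fiberwise suspension preserves homotopy colimits.
For the constant weight, $\colim^\Phi M$ is thus the fiberwise suspension spectrum of $\hocolim X\to Y$.
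If this map is a weak equivalence, we obtain $S_Y$ with the twisted endomorphism induced by $\bar f$, whose trace is $R(\bar f)$.
\end{proof}

A cocone as in the last assertion is always available after replacing $X$ by a functorial projective cofibrant replacement: take $Y$ to be its colimit.

\begin{cor}\label{cor:free}
Suppose idempotents split in $A$ and the constant weight on $A$ is absolute.
Let $f$ be an endomorphism of an $A$-shaped diagram of compact ENRs.
If each $f_a$ is homotopic to a map without fixed points, then $R(\hocolim f)=0$.
\end{cor}

\begin{proof}
Each $R(f_a)$ vanishes, so Theorem~\ref{thm:untwisted}(2) gives the result.
\end{proof}

The homotopies in this corollary need not be compatible with the maps in the diagram.

\begin{eg}
The splitting hypothesis cannot be omitted from Theorem~\ref{thm:untwisted} or Corollary~\ref{cor:free}.
Let $A$ be the monoid $\{1,e\}$ with $e^2=e$.
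The constant weight is $\Phi_e$, so it is absolute.
Let $e$ act on the circle by a constant map, and let $f$ be the identity.
Then $f$ is homotopic to a rotation without fixed points, but the homotopy colimit is contractible and $L(\hocolim f)=1$.
\end{eg}

\begin{eg}
Suppose $A$ is finite, its idempotents split, and its constant weight is absolute.
Applying Theorem~\ref{thm:untwisted}(1) to the identity of $A(b,-)_+$ gives
\[ \sum_a|A(b,a)|\,\phi_a=1\qquad\text{for every object }b. \]
So the coefficient vector is an integer-valued \emph{weighting} on a skeleton of $A$ in the sense of Leinster \cite{Lei}.
For homotopy finite categories this comparison was made in \cite{PSb}.
\end{eg}

\part{Ranks of idempotent matrices}\label{part:alg}

We now prove Theorem~\ref{thm:rank}.
The matrix and the ring will not reappear until the end of \S\ref{sec:cochain}.
Until then we fix a countable category $A$, a set $S$ of at most $s$ morphisms, and an aperiodic endomorphism $g$.
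Our goal is to show that the constant function $1$ on cyclic words of a suitable length, with letters in $S$ and composite conjugate to $g$, is a cyclic coboundary.

\section{Cyclic words and frames}\label{sec:frames}

A \textbf{cyclic word} with $n+1$ letters is a list $\sigma=(\alpha_0,\dots,\alpha_n)$ of morphisms $\alpha_i\colon a_{i+1}\to a_i$ with $a_{n+1}=a_0$.
We call it a \textbf{$g$-word} if $\alpha_0\cdots\alpha_n$ is conjugate to $g$.
Its \textbf{rotation} and, for $n\ge1$, its \textbf{faces} are
\begin{align*}
 \rho\sigma&=(\alpha_1,\dots,\alpha_n,\alpha_0),\\
 \partial_0\sigma&=(\alpha_1,\dots,\alpha_{n-1},\alpha_n\alpha_0),\\
 \partial_i\sigma&=(\alpha_0,\dots,\alpha_{i-1}\alpha_i,\dots,\alpha_n)\qquad(1\le i\le n).
\end{align*}
These operations preserve the conjugacy class of the composite.

In a group, a $g$-word can be unrolled to a path, uniquely up to the centralizer of $g$.
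We construct a substitute by formally inverting one endomorphism.
The same device underlies shift equivalence in dynamics \cite{Wil,Szy}.

A \textbf{$\bbZ$-presheaf} is a presheaf of sets $Q$ on $A$ with an automorphism $z$.
Maps of $\bbZ$-presheaves commute with $z$.
We write $x\alpha\in Q(b)$ for the image of $x\in Q(a)$ under $\alpha\colon b\to a$.
For $\gamma\colon a\to a$, define
\[ P_\gamma(b)=\bigl(\bbZ\times A(b,a)\bigr)\big/\bigl((j+1,u)\sim(j,\gamma u)\bigr),\qquad z(j,u)=(j+1,u), \]
and let $\iota_\gamma=(0,\id_a)$.
This is the $\bbZ$-presheaf generated by $\iota_\gamma$ subject to $\iota_\gamma\gamma=z\iota_\gamma$.
Thus maps $P_\gamma\to Q$ correspond to elements $x\in Q(a)$ with $x\gamma=zx$.
As a presheaf, $P_\gamma$ is a sequential colimit of copies of $A(-,a)$ along $\gamma$, so
\begin{equation}\label{eq:equal}
 \iota_\gamma u=\iota_\gamma v\iff\gamma^lu=\gamma^lv\text{ for some }l\ge0.
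\end{equation}

A \textbf{frame} for $\gamma\colon a\to a$ is an element $x\in P_g(a)$ such that $x\gamma=zx$ and the corresponding map $P_\gamma\to P_g$ is an isomorphism.
Let $\cF\subset\coprod_aP_g(a)$ consist of the elements that are frames for at least one conjugate of $g$.
An element of $\cF$ does not remember which endomorphism it frames; this will bound the out-degrees in \S\ref{sec:metric}.
Let $C$ be the automorphism group of the $\bbZ$-presheaf $P_g$.

\begin{lem}\label{lem:frames}\leavevmode
\begin{enumerate}
\item If $x$ is a frame for $\alpha\beta$, then $x\alpha$ is a frame for $\beta\alpha$.
\item The group $C$ acts freely on $\cF$, and the frames for any conjugate of $g$ form a single orbit.
\item The element $z\in C$ is central and has infinite order.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $\iota_{\alpha\beta}\alpha$ and $\iota_{\beta\alpha}\beta$ define maps $P_{\beta\alpha}\to P_{\alpha\beta}$ and $P_{\alpha\beta}\to P_{\beta\alpha}$.
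Both composites are $z$, so both maps are isomorphisms.
This proves (1), and shows that $P_\gamma\cong P_g$ for each conjugate $\gamma$ of $g$.
The group $C$ acts freely and transitively on the isomorphisms $P_\gamma\to P_g$, which gives (2).
The element $z$ is central by the definition of $C$.
If $z^n=1$ with $n\ge1$, then $\iota_gg^n=\iota_g$, and \eqref{eq:equal} would make $g$ periodic.
\end{proof}

A \textbf{lift} of a $g$-word $\sigma=(\alpha_0,\dots,\alpha_n)$ is a tuple $\bx=(x_0,\dots,x_n)$ in which $x_0$ is a frame for $\alpha_0\cdots\alpha_n$ and $x_{i+1}=x_i\alpha_i$.
The next term would be $x_{n+1}=zx_0$.
Lemma~\ref{lem:frames} gives the following properties.
\begin{itemize}
\item The lifts of $\sigma$ form one $C$-orbit in $\cF^{n+1}$.
\item The tuple $\rho\bx=(x_1,\dots,x_n,zx_0)$ is a lift of $\rho\sigma$.
\item The tuple $\partial_i\bx$ obtained by omitting $x_i$ is a lift of $\partial_i\sigma$.
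\end{itemize}
The group $H=C/\langle z\rangle$ acts freely on the countable set $\cF/\langle z\rangle$.
We write $\bar x$ for the image of $x$ in this set.

\section{A metric from a stationary measure}\label{sec:metric}

For $m\ge1$, let $W_m$ be the finite set of $g$-words with $2m+1$ letters, all in $S$.
Let $V\subset\cF/\langle z\rangle$ consist of the images of all entries of all lifts of these words.
Then $H$ acts freely on $V$ with finitely many orbits.
Metrics may take the value $\infty$, and a \textbf{component} is a maximal set of points at finite distance from one another.

\begin{prop}\label{prop:metric}
There is an $H$-invariant metric $d$ on $V$ such that
\begin{equation}\label{eq:growth}
 \sum_{v'\in V}\ee^{-d(v,v')}\le2\qquad\text{for every }v\in V,
\end{equation}
and every lift $\bx$ of a word in $W_m$ satisfies
\begin{equation}\label{eq:short}
 \sum_{i=1}^{2m}d(\bar x_{i-1},\bar x_i)\le(2m+1)\log(4s^2).
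\end{equation}
\end{prop}

\begin{proof}
Form a directed multigraph $\Gamma$ on $V$ with one edge for each pair $(\bar x_i,\alpha_i)$ that occurs in a lift of a word in $W_m$.
This edge goes from $\bar x_i$ to $\bar x_{i+1}$.
Its target is determined by the pair, because $z$ is a map of presheaves.
Hence all out-degrees are at most $s$.
Since $x_{2m+1}=zx_0$, each lift traces a closed directed path, and every edge lies on one of these paths.

The quotient $\Gamma/H$ is a finite directed multigraph in which every vertex and edge lies on a closed directed path.
Its connected components are therefore strongly connected.
The random walk that follows a uniformly chosen outgoing edge thus has a strictly positive stationary measure $\nu$.
Pull $\nu$ back to $V$.
Because $H$ acts freely, the edges entering or leaving a vertex of $\Gamma$ correspond bijectively to those of its image.
Stationarity and the bound on out-degrees give
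\begin{equation}\label{eq:stationary}
 \sum_{u\to v}\nu(u)\le s\,\nu(v),
\end{equation}
where the sum is over the edges entering $v$.

Give an edge $u\to v$ the length
\[ \ell=\log\frac{4s^2\,\nu(v)}{\nu(u)}. \]
By \eqref{eq:stationary} every length is at least $\log(4s)>0$.
The sum of $\ee^{-\ell}$ over the edges leaving a vertex is therefore at most $1/4$.
By \eqref{eq:stationary} again, the sum over the edges entering a vertex is at most $1/(4s)\le1/4$.

Let $d$ be the path metric in which edges may be traversed in either direction.
The sum of $\ee^{-\text{length}}$ over all such paths with $j$ edges starting at $v$ is at most $2^{-j}$.
Summing over $j\ge0$ proves \eqref{eq:growth}.
Along a closed directed path the ratios of $\nu$ cancel.
The path traced by a lift thus has length exactly $(2m+1)\log(4s^2)$, which proves \eqref{eq:short}.
\end{proof}

\section{Invariant random Voronoi cells}\label{sec:random}

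In this section $V$ is any countable metric space satisfying \eqref{eq:growth}, and $H$ is any group acting on it by isometries with finitely many orbits.
A closed ball of radius $r$ in $V$ has at most $2\ee^r$ points.

Let $\Delta^n$ be the standard simplex, with barycentric coordinates $t_0,\dots,t_n$.
Given a bounded function $\xi\colon V\to\bbR$ and a tuple $(v_0,\dots,v_n)$ in one component, the \textbf{score} of a point $h$ of that component is the affine function
\[ G_h(t)=\xi_h-\sum_{i=0}^nt_i\,d(h,v_i),\qquad t\in\Delta^n. \]
The scores tend to $-\infty$, uniformly in $t$, as $h$ leaves finite sets.
For $\epsilon\ge0$ we call $h$ an \textbf{$\epsilon$-winner} at $t$ if $G_h(t)\ge\max_{h'}G_{h'}(t)-\epsilon$.
The regions in which the various $h$ are $0$-winners form a Voronoi decomposition of the simplex.
We will choose $\xi$ so that few of these regions meet at any point.

\begin{prop}\label{prop:random}
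For each $K\ge1$ there is an integer $m\ge1$, depending only on $K$, with the following property.
Call a tuple $(v_0,\dots,v_{2m})$ \textbf{short} if $\sum_id(v_{i-1},v_i)\le Km$.
For every $V$ and $H$ as above there are $\epsilon>0$ and a random function $\xi\colon V\to[0,Km]$ with $H$-invariant law such that, almost surely, every short tuple has at most $m$ $\epsilon$-winners at every point of $\Delta^{2m}$.
\end{prop}

We start from independent exponential values of $\xi$, as in the graph decompositions of \cite{MPX}.
The first step is to show that a large tie on a given simplex is very unlikely.

\begin{lem}\label{lem:tie}
Let $(\zeta_h)_{h\in B}$ be finitely many independent exponential random variables of rate $\lambda$.
Let $D_h$ be affine functions on a simplex with vertices $p_0,\dots,p_n$, and suppose $|D_h(p_j)-D_h(p_{j-1})|\le\delta_j$ for all $h$ and $j$.
The probability that, at some point of the simplex, at least $n+1$ of the functions $\zeta_h-D_h$ share the largest value is at most
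\[ \frac{\lambda^n\,(n+1)^{(n+1)/2}\,\delta_1\cdots\delta_n}{n!}. \]
\end{lem}

\begin{proof}
We may assume $|B|\ge n+1$.
Write the points of the simplex as $p_0+\sum_j\theta_j(p_j-p_{j-1})$ with $1\ge\theta_1\ge\dots\ge\theta_n\ge0$.
This region of $\bbR^n$ has volume $1/n!$.
For a subset $T\subset B$ of size $n+1$, consider the affine map
\[ \bbR^n\times\bbR\to\bbR^T,\qquad(\theta,u)\mapsto(u+D_h(\theta))_{h\in T}. \]
Hadamard's inequality, applied to columns, bounds the absolute value of its determinant by $J=(n+1)^{(n+1)/2}\delta_1\cdots\delta_n$.

The members of $T$ share the largest value somewhere exactly when $(\zeta_h)_{h\in T}$ is the image of a pair $(\theta,u)$ with $\theta$ in the simplex and $\zeta_h\le u+D_h(\theta)$ for all $h\notin T$.
Let $f_h$ and $F_h$ be the exponential density and distribution function, evaluated at $u+D_h(\theta)$.
Conditioning on the variables outside $T$ and changing variables, we bound the probability of this event by
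\[ J\iint\prod_{h\in T}f_h\prod_{h\notin T}F_h\;du\,d\theta. \]
(If the affine map is singular, the event has probability zero.)
Since $f_h\le\lambda(1-F_h)$, the sum of these integrands over all $T$ is at most $\lambda^n$ times
\[ \sum_{h\in B}f_h\sum_{\substack{T'\subset B\setminus\{h\}\\|T'|=n}}\ \prod_{h'\in T'}(1-F_{h'})\prod_{h'\notin T'\cup\{h\}}F_{h'}. \]
For fixed $\theta$, this is the density at $u$ of the $(n+1)$st largest of the variables $\zeta_h-D_h(\theta)$.
Its integral over $u$ is $1$, and integrating over $\theta$ gives the bound.
\end{proof}

The second step removes all the unlikely events at once.
We use the following case of the theorem of Moser and Tardos \cite[Theorem~1.2]{MT}.
Consider finitely many independent variables and finitely many events, each with an assigned set of variables that determines it.
Suppose that, for some $M>1$, each event has probability at most $1/(\ee M)$ and shares variables with at most $M$ events, itself included.
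Repeatedly select an event that currently occurs, by any rule, and resample its variables.
Then each event is selected at most $1/(M-1)$ times in expectation.

Invariant forms of this theorem are known \cite{Kun,Ber}.
We include the short deduction of the one we need.

\begin{lem}\label{lem:LLL}
Give $[0,r]^V$ a product probability measure with identical factors.
Let $(\cE_v,B_v)_{v\in V}$ be an $H$-equivariant family, where $\cE_v$ is a Borel event determined by the coordinates in a finite nonempty set $B_v$.
Suppose $M>1$ and that, for each $v$, we have $\Pr(\cE_v)\le1/(\ee M)$ and there are at most $M$ points $v'$ with $B_v\cap B_{v'}\ne\emptyset$.
Then some $H$-invariant probability measure on $[0,r]^V$ gives every $\cE_v$ probability zero.
\end{lem}

\begin{proof}
Start with a sample of the product measure and proceed in rounds.
In each round, give the points of $V$ fresh independent uniform labels in $[0,1]$.
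Call $v$ \emph{active} if its label is smaller than that of every other $v'$ with $B_v\cap B_{v'}\ne\emptyset$.
For each active $v$ such that $\cE_v$ occurs, resample the coordinates in $B_v$.
The sets resampled in one round are disjoint.

If we allow resampling only for $v$ in a finite set $U$, this is an instance of the Moser--Tardos procedure.
For fixed $v$ and $j$, the restriction does not affect what happens at $v$ in the first $j$ rounds once $U$ is large enough.
So in the unrestricted process, the expected number of resamplings at $v$ is at most $1/(M-1)$.
Each coordinate belongs to finitely many $B_v$, and hence is almost surely eventually constant.
The construction is equivariant, so the limit has an invariant law.

If $\cE_v$ occurs in the limit, it occurs in all sufficiently late rounds.
Almost surely $v$ is active infinitely often, and there would then be infinitely many resamplings at $v$.
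This has probability zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Put $r=Km\ge1$, and let $B_v$ be the closed ball of radius $4r$ about $v$.
Suppose $\xi$ takes values in $[0,r]$, and consider a short tuple beginning at $v$.
Then $G_v\ge-r$, while $G_h<r-3r\le-r-1$ for $h\notin B_v$.
For $0\le\epsilon\le1$, all $\epsilon$-winners therefore lie in $B_v$.
By \eqref{eq:growth}, the sum of $\exp(-\sum_id(v_{i-1},v_i))$ over all tuples beginning at $v$ is at most $2^{2m}$.
So at most $4^m\ee^r$ of them are short.

Let $\cE_v(\epsilon)$ be the event that some short tuple beginning at $v$ has at least $m+1$ $\epsilon$-winners at some point.
It is closed and is determined by the coordinates in $B_v$.
The set $B_v$ meets $B_{v'}$ for at most $M=2\ee^{8r}$ points $v'$.

We estimate $\Pr(\cE_v(0))$ when $\xi_h=\min(\zeta_h,r)$ and the $\zeta_h$ are independent exponential variables of rate $13$.
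Outside an event of probability at most $2\ee^{4r}\ee^{-13r}$, we have $\xi=\zeta$ on $B_v$.

Suppose a set $T$ of $m+1$ points are simultaneously $0$-winners for some short tuple.
The set of $t\in\Delta^{2m}$ where this happens is compact and convex.
Let $t^*$ be an extreme point, lying in the relative interior of a face of dimension $j$, and let $T^*\supset T$ be the set of all $0$-winners at $t^*$.
Equating the scores of the members of $T^*$ imposes $|T^*|-1$ affine conditions on that face.
All solutions near $t^*$ belong to our convex set, so extremality forces $|T^*|\ge j+1$.
With $n=\max(j,m)$, we have found an $n$-dimensional face containing a point with at least $n+1$ $0$-winners.

Apply Lemma~\ref{lem:tie} to this face, taking the $\delta_i$ to be the distances between consecutive entries of the corresponding subtuple.
Their sum is at most $r$, so their product is at most $(r/n)^n\le K^n$.
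There are fewer than $2^{2m+1}$ faces, and hence
\[ \Pr(\cE_v(0))\le2\ee^{-9r}+4^m\ee^r\,2^{2m+1}\max_{m\le n\le2m}\frac{(13K)^n(n+1)^{(n+1)/2}}{n!}. \]
Since $n!\ge(n/\ee)^n$, the second term is at most $c^mm^{-m/2}$ for a constant $c$ depending only on $K$.
The right side multiplied by $\ee M=2\ee^{8Km+1}$ thus tends to zero as $m\to\infty$.
Fix $m$ for which this product is less than $1$.

By compactness of the simplex, the events $\cE_v(\epsilon)$ decrease to $\cE_v(0)$ as $\epsilon\to0$.
Since $V$ has finitely many orbits, a single $\epsilon\in(0,1]$ satisfies $\Pr(\cE_v(\epsilon))\le1/(\ee M)$ for all $v$.
Lemma~\ref{lem:LLL} now supplies the required law.
\end{proof}

\section{A cyclic cochain}\label{sec:cochain}

Let $m=m(s)$ be the integer given by Proposition~\ref{prop:random} for $K=3\log(4s^2)$.

\begin{thm}\label{thm:cochain}
There is a real-valued function $\eta$ on the $g$-words with $2m$ letters such that
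\begin{equation}\label{eq:cochain}
 \eta(\rho\tau)=-\eta(\tau)\quad\text{for all }\tau,\qquad
 \sum_{i=0}^{2m}(-1)^i\eta(\partial_i\sigma)=1\quad\text{for all }\sigma\in W_m.
\end{equation}
\end{thm}

\begin{proof}
Take $V$ and $d$ from Proposition~\ref{prop:metric}, and then $\epsilon$ and $\xi$ from Proposition~\ref{prop:random}.
By \eqref{eq:short}, every lift of a word in $W_m$ has short image in $V$.
Call a tuple $\bx=(x_0,\dots,x_n)$ in $\cF$ \emph{admissible} if all the $\bar x_i$ lie in one component of $V$.
We attach differential forms on $\Delta^n$ to every admissible tuple.

\emph{A partition of unity.}
Choose a smooth function $\chi\colon\bbR\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\epsilon,\infty)$.
Using the scores of $(\bar x_0,\dots,\bar x_n)$, put
\[ \widetilde w_h=\prod_{h'}\chi(G_{h'}-G_h),\qquad w_h=\widetilde w_h\Big/\sum_{h'}\widetilde w_{h'}. \]
Uniformly in $t$ and $\xi$, all but finitely many $\widetilde w_h$ vanish, and for each $h$ all but finitely many factors equal $1$.
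A $0$-winner has $\widetilde w_h=1$, so the denominator is at least $1$.
The $w_h$ are thus smooth functions of $t$ and finitely many coordinates of $\xi$.
They are nonnegative, their sum is $1$, and $w_h(t)>0$ only if $h$ is an $\epsilon$-winner at $t$.

\emph{A rotation invariant form.}
By Lemma~\ref{lem:frames}, the formula $(c,j)(x,y)=(cx,cz^jy)$ defines a free action of $C\times\bbZ$ on $\cF\times\cF$.
This is the only place where we use that $g$ is aperiodic.
Choosing orbit representatives, we obtain a $C$-invariant function $b\colon\cF\times\cF\to\bbZ$ with
\[ b(x,zy)=b(x,y)+1,\qquad\text{and hence}\qquad b(zx,y)=b(x,y)-1. \]
For $h=\bar x\in V$, let
\[ \vartheta_h=\sum_ib(x,x_i)\,dt_i. \]
This closed form does not depend on the representative $x$, since $\sum_idt_i=0$.
Define
\[ \beta_\bx=\sum_hw_h\vartheta_h-\sum_{i<j}t_i\,dt_j. \]
Its restriction to the face $t_i=0$ is $\beta_{\partial_i\bx}$, and it is unchanged when an element of $C$ acts simultaneously on $\bx$ and $\xi$.

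Pull back $\beta_{\rho\bx}$ along $(t_0,\dots,t_n)\mapsto(t_1,\dots,t_n,t_0)$ and compare with $\beta_\bx$.
The functions $w_h$ are the same, and each $\vartheta_h$ increases by $dt_0$.
So the first sum increases by $dt_0$.
The second sum increases by
\[ \sum_{i\ge1}t_i\,dt_0-t_0\sum_{j\ge1}dt_j=(1-t_0)\,dt_0+t_0\,dt_0=dt_0. \]
Therefore $\beta_{\rho\bx}$ pulls back to $\beta_\bx$.

\emph{Transgression.}
We have $d\beta_\bx=\omega-\omega_0$, where
\[ \omega=\sum_hdw_h\wedge\vartheta_h,\qquad\omega_0=\sum_{i<j}dt_i\wedge dt_j. \]
(The form $\omega_0$ is Kontsevich's curvature form for polygons \cite{Kon}.)
Both are closed, and the preceding calculations show that both are compatible with faces, rotation and the action of $C$.
The same compatibilities hold for
\[ \Theta_\bx=\beta_\bx\wedge\sum_{j=0}^{m-1}\omega^j\wedge\omega_0^{m-1-j},\qquad\text{which satisfies}\qquad d\Theta_\bx=\omega^m-\omega_0^m. \]

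Now let $\bx$ lift a word in $W_m$.
Almost surely, at each interior point of $\Delta^{2m}$ at most $m$ of the $w_h$ are nonzero.
The others have $dw_h=0$ there, being nonnegative.
Since $\sum_hdw_h=0$, the form $\omega$ is pointwise a sum of at most $m-1$ products of two $1$-forms.
Hence $\omega^m=0$.

The terms of $\omega_0$ with $i=0$ sum to zero.
The skew matrix of even size with all entries above the diagonal equal to $1$ has Pfaffian $1$, by expansion along its first row.
So $\omega_0^m=m!\,dt_1\wedge\dots\wedge dt_{2m}$.
By Stokes' theorem, almost surely
\begin{equation}\label{eq:stokes}
 \sum_{i=0}^{2m}(-1)^i\int_{\Delta^{2m-1}}\Theta_{\partial_i\bx}=-\frac{m!}{(2m)!}.
\end{equation}

\emph{Averaging.}
If a $g$-word $\tau$ with $2m$ letters has an admissible lift $\mathbf y$, set
\[ \eta(\tau)=-\frac{(2m)!}{m!}\;\mathbb E\int_{\Delta^{2m-1}}\Theta_{\mathbf y}. \]
Otherwise set $\eta(\tau)=0$.
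The integral is a continuous function of finitely many bounded coordinates of $\xi$, so its expectation exists.
The expectation is independent of $\mathbf y$, because the lifts form one $C$-orbit and the law of $\xi$ is invariant.
Rotation preserves admissibility and reverses the orientation of $\Delta^{2m-1}$, which gives the first identity in \eqref{eq:cochain}.
The second follows by taking expectations in \eqref{eq:stokes}.
\end{proof}

The cochain is real, but its existence is a statement about a linear system of bounded size.
This lets us clear denominators uniformly.

\begin{cor}\label{cor:integer}
There is an integer $N_0\ge1$, depending only on $s$, such that the function $\eta$ in Theorem~\ref{thm:cochain} can be chosen with $N_0\eta$ integer-valued.
\end{cor}

\begin{proof}
We may take $\eta$ to be zero except on rotations of faces of words in $W_m$.
Then \eqref{eq:cochain} is a linear system in at most $2m(2m+1)s^{2m+1}$ unknowns.
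Its coefficients are integers of absolute value at most $2m+1$, and its right sides are $0$ or $1$.
Up to renaming unknowns and deleting repeated equations, there are finitely many such systems for a given $s$.
Each one with a real solution has a rational solution.
Choose one for each, and let $N_0$ be a common denominator.
\end{proof}

It remains to pair this cochain with an idempotent matrix, as in the usual construction of the Chern character in cyclic homology.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We show that $N(s)=2N_0$ works.
Let $S$ be the set of $\alpha$ with $E_\alpha\ne0$.
The subcategory generated by $S$ and the objects indexing $E$ is countable.
The coefficient of $\rk E$ at an aperiodic class of $A$ is a sum of its coefficients at aperiodic classes of this subcategory.
We may therefore assume that $A$ is countable.

Fix an aperiodic $g$, and for each $g$-word $\sigma=(\alpha_0,\dots,\alpha_n)$ put
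\[ c(\sigma)=\Tr(E_{\alpha_0}\cdots E_{\alpha_n})\in k/[k,k]. \]
This vanishes unless all letters lie in $S$.
Cyclicity of $\Tr$ and \eqref{eq:idem} give
\[ c(\rho\sigma)=c(\sigma),\qquad\sum_{\sigma:\ \partial_i\sigma=\tau}c(\sigma)=c(\tau) \]
for every $i$ and every $g$-word $\tau$, whether or not its letters lie in $S$.
Iterating the second identity gives $\rk_gE=\sum_{\sigma\in W_m}c(\sigma)$.

Let $\eta'=N_0\eta$ be the integer-valued function of Corollary~\ref{cor:integer}, and let $I=\sum_\tau\eta'(\tau)c(\tau)$, summed over the $g$-words with $2m$ letters.
Then
\[ N_0\rk_gE=\sum_{i=0}^{2m}(-1)^i\sum_{\sigma\in W_m}\eta'(\partial_i\sigma)\,c(\sigma)=\sum_{i=0}^{2m}(-1)^iI=I. \]
Replacing $\tau$ by $\rho\tau$ in the definition of $I$ shows that $I=-I$.
Hence $2N_0\rk_gE=0$.
\end{proof}

\begin{rmk}
Over a field of characteristic $p$, Theorem~\ref{thm:rank} gives vanishing at aperiodic classes only when $p$ does not divide $N(s)$.
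We do not know whether $N(s)$ can be taken to be $1$, even when $A$ is a group.
The averaging over $\xi$ gives no control of individual primes.
This question does not affect Theorems~\ref{thm:main}, \ref{thm:untwisted} and~\ref{thm:complex}, whose coefficients lie in torsion-free groups.
\end{rmk}

\begin{thebibliography}{CCRY22}

\bibitem[BS01]{BS}
P.~Balmer and M.~Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra \textbf{236} (2001), 819--834.

\bibitem[Bas76]{Bas}
H.~Bass, \emph{Euler characteristics and characters of discrete groups}, Invent. Math. \textbf{35} (1976), 155--196.

\bibitem[Ber19]{Ber}
A.~Bernshteyn, \emph{Measurable versions of the Lov\'asz local lemma}, Adv. Math. \textbf{353} (2019), 153--223.

\bibitem[BCM07]{BCM}
A.~J. Berrick, I.~Chatterji and G.~Mislin, \emph{Homotopy idempotents on manifolds and Bass' conjectures}, Geom. Topol. Monogr. \textbf{10} (2007), 41--62.

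\bibitem[BH15]{BH}
A.~J. Berrick and L.~Hesselholt, \emph{Topological Hochschild homology and the Bass trace conjecture}, J. Reine Angew. Math. \textbf{704} (2015), 169--185.

\bibitem[CCRY22]{CCRY}
S.~Carmeli, B.~Cnossen, M.~Ramzi and L.~Yanovski, \emph{Characters and transfer maps via categorified traces}, arXiv:2210.17364.

\bibitem[Fer96]{Fer}
D.~Ferrario, \emph{Generalized Lefschetz numbers of pushout maps}, Topology Appl. \textbf{68} (1996), 67--81.

\bibitem[Gal13]{Gal}
M.~Gallauer, \emph{Traces in monoidal derivators, and homotopy colimits}, arXiv:1303.0153.

\bibitem[Kel94]{Kel}
B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem[Kon92]{Kon}
M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992), 1--23.

\bibitem[Kun13]{Kun}
G.~Kun, \emph{Expanders have a spanning Lipschitz subgraph with large girth}, arXiv:1303.4982.

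\bibitem[Lei08]{Lei}
T.~Leinster, \emph{The Euler characteristic of a category}, Doc. Math. \textbf{13} (2008), 21--49.

\bibitem[Lin83]{Lin}
P.~A. Linnell, \emph{Decomposition of augmentation ideals and relation modules}, Proc. London Math. Soc. (3) \textbf{47} (1983), 83--127.

\bibitem[Lur17]{Lur}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MPX13]{MPX}
G.~L. Miller, R.~Peng and S.~C. Xu, \emph{Parallel graph decompositions using random shifts}, Proc. 25th ACM Symposium on Parallelism in Algorithms and Architectures (2013), 196--203.

\bibitem[MT10]{MT}
R.~A. Moser and G.~Tardos, \emph{A constructive proof of the general Lov\'asz local lemma}, J. ACM \textbf{57} (2010), Art.~11; arXiv:0903.0544.

\bibitem[OAI26a]{OAIa}
OpenAI, \emph{The Bass trace conjecture and the characteristic-zero Kaplansky idempotent conjecture}, preprint, September 24, 2026, \url{https://github.com/openai/math}.

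\bibitem[OAI26b]{OAIb}
OpenAI, \emph{The $\ell^1$-Bass conjecture for discrete groups}, preprint, October 5, 2026, \url{https://github.com/openai/math}.

\bibitem[PS13]{PSc}
K.~Ponto and M.~Shulman, \emph{Shadows and traces in bicategories}, J. Homotopy Relat. Struct. \textbf{8} (2013), 151--200.

\bibitem[PS14a]{PSa}
K.~Ponto and M.~Shulman, \emph{The linearity of fixed point invariants}, arXiv:1406.7861.

\bibitem[PS14b]{PSb}
K.~Ponto and M.~Shulman, \emph{The linearity of traces in monoidal categories and bicategories}, arXiv:1406.7854.

\bibitem[Szy95]{Szy}
A.~Szymczak, \emph{The Conley index for discrete semidynamical systems}, Topology Appl. \textbf{66} (1995), 215--240.

\bibitem[Wil73]{Wil}
R.~F. Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. (2) \textbf{98} (1973), 120--153.

\end{thebibliography}

\end{document}
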